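\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\grg}{\mathscr{G}}
\newcommand{\grh}{\mathscr{H}}
\newcommand{\gP}{\mathscr{P}}
\newcommand{\gQ}{\mathscr{Q}}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\stB}{\mathscr{B}}
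\newcommand{\stD}{\mathscr{D}}
\newcommand{\stU}{\mathscr{U}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\op}{\mathrm{op}}
\newcommand{\shHom}{\underline{\mathrm{Hom}}}
\newcommand{\shMap}{\underline{\mathrm{Map}}}
\DeclareMathOperator{\tors}{TORS}
\DeclareMathOperator{\gerbes}{GERBES}
\DeclareMathOperator*{\colim}{colim}

\title{Butterflies and bound gerbes for $n$-group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Aldrovandi and Noohi identified torsors under a 2-group stack with
  gerbes bound by a crossed module, and computed the change of
  coefficients by extending a gerbe along a butterfly. We prove these
  results for $n$-group stacks, for every $n$ and in every
  $\infty$-topos. Butterflies and bound gerbes are given an order $r$,
  the classical ones being those of order one. We show that order $r$
  describes the morphisms and torsors of $n$-group stacks if and only
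  if $n\le 2r$. For $n=2r+1$ the complete obstruction consists of
  $r+2$ multilinear forms for a butterfly, and of one for a gerbe. For
  an individual crossed module we give a necessary and sufficient
  condition, with no truncation hypothesis, for its bound gerbes to be
  the same as torsors.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{AN1,AN2} Aldrovandi and Noohi translate the theory of 2-group
stacks into the language of crossed modules. A morphism
$\grh\to\grg$ becomes a butterfly, as it does over a point by
\cite{Noohi}. A $\grg$-torsor becomes a gerbe bound by a crossed module
in the sense of Debremaeker \cite{Deb}, which generalizes a theorem of
Breen \cite{Breen}. The main theorem of \cite[\S 6]{AN2} then computes
the extension of torsors along $\grh\to\grg$ by carrying a gerbe across
the butterfly.

These papers set out a program for $n$-group stacks and treat the case
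$n=2$. Here we establish the three statements for all $n$, and we
determine how much coherence data they require.

\subsection{Content of the paper}

By a crossed module $G_\bullet=[G_1\to G_0]$ with quotient $\grg$ we
shall mean an epimorphism $G_0\to\grg$ of higher group stacks, with
homotopy kernel $G_1$. Its nerve $Y_\bullet$ is the \v{C}ech nerve of
$\tors(G_0)\to\tors(\grg)$. Descent theory describes $\grg$-torsors,
and morphisms into $\grg$, by diagrams lying over $Y_\bullet$. For an
$n$-group stack the general theory calls for the simplicial degrees up
to $n+1$. But we shall see that a classical butterfly, or a gerbe of
Debremaeker, involves only the degrees $0$ and $1$. It is this economy
that has to be generalized.

We therefore define butterflies and bound gerbes \emph{of order $r$}
by keeping the degrees up to $r$. They form stacks
$\stB_r(H_\bullet,G_\bullet)$ and $\gerbes_r(G_\bullet)$, which receive
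morphisms
\begin{equation*}
  \beta\colon \shHom(\grh,\grg)\lto \stB_r(H_\bullet,G_\bullet),
  \qquad
  \Phi\colon \tors(\grg)\lto \gerbes_r(G_\bullet).
\end{equation*}
Our main result combines Theorem~\ref{thm:butt},
Corollary~\ref{cor:gerbes} and Theorem~\ref{thm:ext}.

\begin{theorem*}
  Let $G_\bullet$ be a crossed module with quotient $\grg$ in an
  $\infty$-topos, and let $r\ge1$. The following are equivalent:
  \begin{enumerate}
  \item $\grg$ is an $n$-group stack for some $n\le 2r$;
  \item $\beta$ is an equivalence for every crossed module $H_\bullet$;
  \item $\Phi$ is an equivalence for every crossed module with
    quotient $\grg$.
  \end{enumerate}
  When they hold, a gerbe bound by any $H_\bullet$ can be extended
  along a butterfly by a fiber product followed by a truncated
  quotient, and the resulting square of stacks commutes:
  \begin{equation*}
    \xymatrix{
      \shHom(\grh,\grg)\times\tors(\grh) \ar[r] \ar[d]_{\beta\times\Phi}
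      & \tors(\grg) \ar[d]^{\Phi} \\
      \stB_r(H_\bullet,G_\bullet)\times\gerbes_r(H_\bullet) \ar[r]
      & \gerbes_r(G_\bullet).}
  \end{equation*}
\end{theorem*}

The results of Aldrovandi and Noohi quoted above are the positive
assertions for $r=1$ and crossed modules of sheaves of groups. In
particular their definitions cannot be carried over unchanged to
$n=3$.

We also describe what happens past the threshold. For $n=2r+1$ both
$\beta$ and $\Phi$ are still fully faithful. The image of $\beta$ is
cut out by the vanishing of $r+2$ multilinear forms, none of which can
be omitted, and that of $\Phi$ by a single form. Thus a morphism of
3-group stacks is a butterfly of the classical shape subject to three
new axioms. For an arbitrary crossed module, $\Phi$ is locally the
inclusion of the base point in the stack of pointed maps
\begin{equation*}
  \Sigma^r(\B G_1)^{\wedge(r+1)}\lto \B\grg
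\end{equation*}
(Theorem~\ref{thm:gerbes}). Finally, the crossed modules themselves
can be specified by the degrees up to $m$ of their nerves as soon as
$n<2m$, and this bound too is sharp (Theorem~\ref{thm:xmod}).

The reason for the factor $2$ is that the fibers of
$\tors(G_0)\to\tors(\grg)$ are connected, and not merely non-empty.
Each further degree of the nerve joins one more copy of the fiber, and
this raises the connectivity by two.

Let us place this with respect to earlier work. Nikolaus, Schreiber
and Stevenson \cite{NSS} classify torsors under arbitrary higher group
stacks using the entire bar construction. We take their theory as our
starting point, and the case $r=\infty$ of our statements is a formal
consequence of it and of descent. Descriptions of morphisms of higher
groupoids by bibundles are developed in \cite{Li}. Our notion of
crossed module is that of a homotopy normal map \cite{Prasma,BF}.
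Dungan's $n$-butterflies \cite{Dungan} concern reduced crossed
complexes over a point, which model a restricted class of homotopy
types. Aldrovandi \cite{Ald} treats 2-gerbes bound by complexes of
braided gr-stacks, and Jur\v{c}o \cite{Jurco} treats bundle 2-gerbes for
Lie 2-crossed modules. We are not aware that the sequels on higher $n$
announced in \cite{AN1} have appeared.

The closest precedent for Theorem~\ref{thm:gerbes} is the work of
W\"arn \cite{Warn} on deloopings; see also \cite{BCFR}. W\"arn's
torsors are our gerbes in the case $G_0=1$, $r=1$, and the device of
studying them by first adding a point appears there. The use of
iterated joins to approximate a classifying space goes back to Milnor,
Stasheff \cite{Stasheff} and Ganea \cite{Ganea}. Over a point and for
$G_0=1$, Theorem~\ref{thm:xmod} is a simplicial form of the obstruction
theory for $A_m$-structures.

Two comments on the scope of the results are in order. Optimality
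refers to the order $r$ in the definitions given below. Also, for
$n\ge3$ the vertices of a butterfly are in general group stacks rather
than sheaves of groups. This cannot be avoided if butterflies and their
isomorphisms are to recover $\shHom(\grh,\grg)$, because
$\shHom(\ZZ,\grg)\simeq\grg$ need not be a stack in $1$-groupoids.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the facts we quote and proves the
connectivity estimate on which the rest depends. Crossed modules,
butterflies and bound gerbes are the subjects of
sections~\ref{sec:xmod}, \ref{sec:butt} and~\ref{sec:gerbes}. The
extension of a gerbe along a butterfly is constructed in
section~\ref{sec:ext}, together with the composition of butterflies.
Section~\ref{sec:comm} deals with commutative coefficients and
cohomology in higher degrees.

\subsection{Conventions and notations}

We fix an $\infty$-topos $\T$, for instance that of higher stacks on a
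site, and call its objects \emph{stacks}. It need not be hypercomplete.
Diagrams, limits and colimits are meant in the $\infty$-categorical
sense. A map is \emph{$k$-connected} or \emph{$k$-truncated} if its
fibers are, as in \cite{ABFJ}. Connected means $0$-connected, and a
\emph{cover} is a $(-1)$-connected map, that is, an effective
epimorphism. An \emph{$n$-group stack} is an $(n-1)$-truncated group
object. Homotopy groups are sheaves.

All our constructions commute with base change $\T\to\T_{/U}$. Hence to
compare two stacks of structures it suffices to compare their global
sections in an arbitrary $\infty$-topos, and we do so without further
comment.

\section{Recollections on descent and connectivity}
\label{sec:prelim}

\subsection{Higher stacks}

We use the following results.
\begin{enumerate}
\item[(T1)] Every map factors uniquely as a $k$-connected map followed
  by a $k$-truncated one; we call this its \emph{$k$-factorization}.
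  The two classes are orthogonal and stable under composition and base
  change. Membership in either class, like being an equivalence, can be
  tested after base change along a cover. The $k$-connected maps are
  stable under cobase change. Passing to the diagonal lowers
  connectivity and truncation level by one. A map from a $k$-connected
  to a $(k+1)$-connected stack is $k$-connected; in particular a point
  of a connected stack is a cover. See \cite[\S\S 5.5.6, 6.5.1]{HTT} and
  \cite[\S 3.3]{ABFJ}.
\item[(T2)] Colimits are universal. For a diagram $V$ in $\T$, base
  change identifies stacks over $\colim V$ with \emph{Cartesian}
  morphisms $Z\to V$, those whose naturality squares are all
  pull-backs. The inverse is $Z\mapsto\colim Z$ \cite[\S 6.1.3]{HTT}.
\item[(T3)] The push-out product of an $a$-connected and a
  $b$-connected map is $(a+b+2)$-connected. If $P$ is the push-out of
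  an $a$-connected map $S\to S'$ and a $b$-connected map $S\to S''$,
  then $S\to S'\times_PS''$ is $(a+b)$-connected
  \cite[Corollaries 3.3.7 and 4.3.1]{ABFJ}.
\item[(T4)] The functors $\B$ and $\Omega$ identify group stacks with
  pointed connected stacks \cite[\S 7.2.2]{HTT}. One has
  $\B\grg\simeq\tors(\grg)$, and extension of torsors along
  $\grh\to\grg$ is the corresponding pointed map $\B\grh\to\B\grg$
  \cite{NSS}.
\item[(T5)] A colimit over $\Delta_{\le r}^{\op}$ can be computed over
  the poset of non-empty subsets of $[r]$, ordered by reverse inclusion
  \cite[Lemma 1.2.4.17]{HA}.
\end{enumerate}

\begin{lemma}
  \label{lem:descent}
  Let $u\colon V'\to V$ be $k$-connected, $k\ge0$. Then $u^*$ is fully
  faithful on $k$-truncated objects of $\T_{/V}$, and every
  $(k-1)$-truncated object of $\T_{/V'}$ is the pull-back of one of
  $\T_{/V}$.
\end{lemma}
\begin{proof}
  If $W\to V$ is $k$-truncated, then $u^*W\to W\to V$ is a
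  $k$-factorization. So the counit $\tau_{\le k}u_!u^*W\to W$ is an
  equivalence, which is the first claim. For a large enough cardinal
  $\lambda$, the relatively $\lambda$-compact $(k-1)$-truncated maps
  have a classifying object \cite[\S 6.1.6]{HTT}. It is $k$-truncated,
  because spaces of equivalences between $(k-1)$-truncated objects are
  $(k-1)$-truncated. Any map from $V'$ to it therefore factors through
  $u$.
\end{proof}

\begin{lemma}
  \label{lem:units}
  Let $Z_\bullet\to V_\bullet$ be a morphism of diagrams on
  $\Delta_{\le r}^{\op}$, with all $V_j$ connected. If the squares
  belonging to the first vertices $[0]\to[j]$ are pull-backs, the
  morphism is Cartesian.
\end{lemma}
\begin{proof}
  Let $s\colon V_0\to V_j$ be the total degeneracy. It is a cover, and
  the hypothesis gives $Z_0\simeq s^*Z_j$. For any vertex map
  $v\colon V_j\to V_0$, the map $Z_j\to v^*Z_0$ over $V_j$ pulls back
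  under $s$ to the identity of $Z_0$. Hence it is an equivalence. The
  case of an arbitrary simplicial operator follows by composing with a
  vertex.
\end{proof}

\subsection{Truncated \v{C}ech nerves}

Let $D^l_r\subset\Delta^l$ be the full subcategory of those
$([i_1],\dots,[i_l])$ with $i_1+\dots+i_l\le r$. For stacks
$F_1,\dots,F_l$ put
\begin{equation*}
  J_r(F_1,\dots,F_l)=\colim_{(D^l_r)^{\op}}
  F_1^{i_1+1}\times\dots\times F_l^{i_l+1}.
\end{equation*}
By (T5), $J_r(F)$ is the join of $r+1$ copies of $F$. If $F$ is pointed
it is therefore $\Sigma^rF^{\wedge(r+1)}$. We set $J_{-1}=\emptyset$.

\begin{proposition}
  \label{prop:conn}
  If $F_1,\dots,F_l$ are $k$-connected, $k\ge 0$, then
  $J_r(F_1,\dots,F_l)$ is $\bigl((r+1)(k+2)-2\bigr)$-connected. In
  particular it is $2r$-connected if the $F_t$ are connected.
\end{proposition}
\begin{proof}
  For $l=1$, the map $J_r(F)\to *$ is a push-out product of $r+1$
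  copies of $F\to *$, and (T3) applies. Let $l>1$, and write
  $J_a=J_a(F_1)$ and $J'_b=J_b(F_2,\dots,F_l)$. Let $\Lambda$ be the
  poset of pairs $(a,b)$ of natural numbers with $a+b\le r$. We claim
  that
  \begin{equation}
    \label{eq:conv}
    J_r(F_1,\dots,F_l)\simeq\colim_{(a,b)\in\Lambda}J_a\times J'_b .
  \end{equation}
  Let $\widetilde D\subset\Lambda\times(D^l_r)^{\op}$ be the full
  subcategory defined by $i_1\le a$ and $i_2+\dots+i_l\le b$. Its
  projection to $\Lambda$ is a coCartesian fibration, so the right-hand
  side of~\eqref{eq:conv} is the colimit over $\widetilde D$. It
  suffices to see that the other projection is cofinal.

  The comma category at $d\in D^l_r$ consists of triples
  $(a,b,e\to d)$ with $(a,b,e)\in\widetilde D$. Replacing $e$ by its
  image in $d$ is adjoint to the inclusion of the full subcategory
  where $e\to d$ is injective. That subcategory is a poset, and it is
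  coCartesian over the poset of faces of $d$ ordered by reverse
  inclusion. The base and all the fibers have least elements. So the
  comma category is weakly contractible, which proves~\eqref{eq:conv}.

  The zigzag of pairs with $a+b\in\{r-1,r\}$ is cofinal in $\Lambda$.
  Thus~\eqref{eq:conv} is obtained by gluing the $J_a\times J'_{r-a}$
  in succession along the $J_{a-1}\times J'_{r-a}$. Let $U_a$ be the
  result of this gluing when $J'_b$ is replaced by $*$ for all
  $b\ge r-a$. Then $U_{-1}=J_r(F_1,\dots,F_l)$ and $U_r=J_r$. Each
  $U_{a-1}\to U_a$ is a cobase change of the push-out product of
  $J_{a-1}\to J_a$ and $J'_{r-a}\to *$. Put $c=k+2$. The first of these
  maps is $(ac-2)$-connected by (T1), and the second is
  $((r-a+1)c-2)$-connected by induction on $l$. By (T3), all the maps in
  $U_{-1}\to\dots\to U_r\to *$ are $((r+1)c-2)$-connected.
\end{proof}

\begin{proposition}
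  \label{prop:pi}
  Let $F,F'$ be pointed and connected, let $M,M'$ be the
  abelianizations of their fundamental groups, and let $r\ge1$. There
  are natural isomorphisms
  \begin{equation*}
    \pi_{2r+1}J_r(F,F')\cong\bigoplus_{a+b=r+1}
    M^{\otimes a}\otimes M'^{\otimes b},
    \qquad
    \pi_{2r+1}J_r(F)\cong M^{\otimes(r+1)} .
  \end{equation*}
\end{proposition}
\begin{proof}
  The second is the case $F'=*$ of the first, by~\eqref{eq:conv}.
  Suppose first that $F$ and $F'$ are spaces. Let $C_a$ be the cofiber
  of $J_{a-1}(F)\to J_a(F)$, and define $C'_b$ likewise. The reduced
  homology of $C_a$ vanishes below degree $2a$ and is $M^{\otimes a}$ in
  degree $2a$. This is clear for $a=0$. For $a\geq 1$ it holds because
  $J_a(F)$ is $2a$-connected and
  $J_{a-1}(F)\simeq\Sigma^{a-1}F^{\wedge a}$.

  By~\eqref{eq:conv}, the $J_s=J_s(F,F')$ form the product of the
  filtrations $J_a(F)$ and $J_b(F')$. Hence
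  $J_{r+1}/J_r\simeq\bigvee_{a+b=r+1}C_a\wedge C'_b$.
  Proposition~\ref{prop:conn} and the Hurewicz theorem give
  \begin{equation*}
    \pi_{2r+1}J_r\cong H_{2r+1}(J_r)\cong H_{2r+2}(J_{r+1},J_r),
  \end{equation*}
  and the K\"unneth formula yields the result.

  In general $\T$ is a left exact localization of a presheaf
  $\infty$-category, and a pointed connected stack is the localization
  of its presheaf of base point components. Apply the natural
  isomorphism above objectwise. Localization commutes with $J_r$,
  homotopy groups, abelianization and tensor products.
\end{proof}

\section{Crossed modules of higher group stacks}
\label{sec:xmod}

\subsection{Crossed modules and their nerves}
\label{sec:nerves}

\begin{definition}
  A \emph{crossed module} $G_\bullet$ is a connected pointed map
  $p\colon Y\to B$ between pointed connected stacks. We write
  $Y=\B G_0$ and $B=\B\grg$, and we write $\B G_1$ for the fiber of $p$.
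  The group stack $\grg$ is the \emph{quotient} of $G_\bullet$. The
  \emph{nerve} of $G_\bullet$ is the simplicial stack
  $Y_j=Y\times_B\dots\times_BY$ ($j+1$ factors).
\end{definition}

A second crossed module $H_\bullet$ will always be written
$q\colon X\to A$, with $X=\B H_0$, $A=\B\grh$ and nerve $X_\bullet$. We
put
\begin{equation*}
  M_G=(\pi_0G_1)^{\mathrm{ab}},\qquad M_H=(\pi_0H_1)^{\mathrm{ab}}.
\end{equation*}

The map $d_1\colon Y_1\to Y$, with its section $s_0$, is a pointed
connected object over $\B G_0$. It amounts to the group $G_1$ with an
action of $G_0$. In the same way $Y\times Y\to Y$ amounts to $G_0$
acting on itself by conjugation, and $(d_1,d_0)\colon Y_1\to Y\times Y$
to the equivariant homomorphism $\partial\colon G_1\to G_0$. If $G_0$
and $G_1$ are sheaves of groups, $\Omega Y_\bullet$ is a groupoid in
sheaves of groups, and we recover the usual notion. The crossed module
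$[\ZZ=\ZZ]$, for example, is the map $S^1\to *$ of constant stacks.

Every simplicial sheaf of groups, and so every sheaf of 2-crossed
modules, gives an example through the map from its degree zero term to
its realization. Over an ordinary site any $\grg$ is the quotient of a
crossed module in which $G_0$ is a sheaf of groups: take the free group
on a sheaf of sets covering $\grg$. If $\grg$ is an $n$-group stack,
$n\ge2$, then $G_1$ is an $(n-1)$-group stack for such a choice.

\subsection{Reconstruction from a truncated nerve}

Say that a diagram $Y_\bullet$ of pointed connected stacks on
$\Delta_{\le m}^{\op}$ is \emph{of type $n$} if its Segal maps
$Y_j\to Y_1\times_{Y_0}\dots\times_{Y_0}Y_1$ are equivalences and
$Y_1\to Y_0\times Y_0$ is $(n-1)$-truncated.

\begin{theorem}
  \label{thm:xmod}
  Let $m,n\ge1$. The truncated nerve is a functor from crossed modules
  whose quotient is an $n$-group stack to diagrams of type $n$ on
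  $\Delta_{\le m}^{\op}$. It is fully faithful if $n\le 2m$, and an
  equivalence if $n<2m$. If $n\ge 2m$ it is not essentially surjective,
  already over a point.
\end{theorem}
\begin{proof}
  Consider all pointed maps $Y\to B$ with $B$ an $n$-truncated stack.
  On these, the truncated \v{C}ech nerve has the left adjoint
  $Y_\bullet\mapsto(Y_0\to\tau_{\le n}J)$, where $J=\colim Y_\bullet$.
  For the nerve of a crossed module, $J\to B$ is $2m$-connected by
  Proposition~\ref{prop:conn} applied in $\T_{/B}$. So the counit is an
  equivalence when $n\le2m$.

  Now let $Y_\bullet$ be of type $n<2m$. Its vertex maps are connected,
  being split maps of pointed connected stacks. For
  $\emptyset\ne I\subset[m]$ write $Y_I$ for the corresponding term.
  Let $w$ be the least or the greatest element of $I$, and let
  $v\in I'=I\setminus\{w\}$. Then
  \begin{equation}
    \label{eq:groupoid}
    Y_I\lto Y_{I'}\times_{Y_{\{v\}}}Y_{\{v,w\}}
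  \end{equation}
  is an equivalence. Indeed, by the Segal condition its base change
  along the total degeneracy $Y_0\to Y_{I'}$, which is a cover, is the
  identity of $Y_1$.

  Let $I$ run over the non-empty subsets of $\{1,\dots,m\}$, and put
  $J'=\colim_IY_I$ and $N=\colim_IY_{\{0\}\cup I}$. By (T5), $J$ is the
  push-out of $Y_{\{0\}}\leftarrow N\to J'$.
  Applying~\eqref{eq:groupoid} repeatedly to the greatest element shows
  that $N\to Y_{\{0\}}$ is the fiberwise join of $m$ copies of
  $d_1\colon Y_1\to Y_0$. It is thus $(2m-2)$-connected.
  Applying~\eqref{eq:groupoid} with $w=0$ shows that
  $Y_{\{0\}\cup I}\to Y_I$ is Cartesian in $I$. By (T2), the base change
  of $N\to J'$ along the cover $Y_{\{m\}}\to J'$ is
  $d_0\colon Y_1\to Y_0$, so $N\to J'$ is connected. By (T3), the map
  $N\to Y_0\times_JJ'$ is $(2m-2)$-connected, and hence so is its base
  change $Y_1\to Y_0\times_JY_0$.

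  Put $B=\tau_{\le n}J$. The map $Y_0\times_JY_0\to Y_0\times_BY_0$ is
  $(n-1)$-connected, and $2m-2\ge n-1$. So $Y_1\to Y_0\times_BY_0$ is an
  $(n-1)$-connected map between $(n-1)$-truncated objects over
  $Y_0\times Y_0$, hence an equivalence. By the Segal condition the unit
  is an equivalence in all degrees. Finally $Y_0\to B$ is a cover whose
  base change along itself is the connected map $d_1$, so it is a
  crossed module.

  For the last assertion, let $C_j=(S^1)^{j+1}$ for $j\le m$, so that
  $\colim C_\bullet=S^{2m+1}$. Let $W\to S^{2m+1}$ be the fiber of the
  fundamental class $S^{2m+1}\to K(\ZZ,2m+1)$. It has no section. Let
  $W_\bullet\to C_\bullet$ be its pull-back. Choose a section of
  $W_0\to S^1$ and put
  \begin{equation*}
    Y_j=W_j\times_{W_0^{j+1}}(S^1)^{j+1},
  \end{equation*}
  pointed by the degeneracies of a point of $Y_0=S^1$. This diagram
  satisfies the Segal condition, and $Y_j\to(S^1)^{j+1}$ has fiber
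  $K(\ZZ,2m-1)^j$. So it is of type $n$ for all $n\ge2m$. Suppose it
  were the truncated nerve of $p\colon S^1\to B$. Then
  $\Omega B\simeq K(\ZZ,2m-1)$ is connected, so $p$ is null. A null
  homotopy gives a morphism $C_\bullet\to Y_\bullet$ which is the
  identity in degree zero. Its composite with $Y_\bullet\to W_\bullet$
  is a section of $W_\bullet\to C_\bullet$, since a morphism into
  $C_\bullet$ is determined in degree zero. Passing to colimits gives a
  section of $W\to S^{2m+1}$, a contradiction.
\end{proof}

\section{Butterflies and weak morphisms}
\label{sec:butt}

From now on $r\ge1$, and $D_r=D^2_r$.

\subsection{Butterflies of order $r$}

\begin{definition}
  \label{def:butt}
  A \emph{butterfly of order $r$} from $H_\bullet$ to $G_\bullet$ is a
  Cartesian morphism
  \begin{equation*}
    Z_{ij}\lto X_i\times Y_j,\qquad i+j\le r,
  \end{equation*}
  of diagrams of pointed stacks on $D_r^{\op}$, such that, with
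  $Z=Z_{00}$:
  \begin{enumerate}
  \item[(E)] $Z\to X$ is a cover, and
    $(d_1,d_0)\colon Z_{01}\to Z\times_XZ$ is an equivalence.
  \end{enumerate}
  Butterflies and their equivalences form the stack
  $\stB_r(H_\bullet,G_\bullet)$.
\end{definition}

As $(0,0)$ is initial in $D_r^{\op}$, the pointing is just a point of
$Z$ above the base point of $X\times Y$. By (E), the base change of the
cover $Z\to X$ along itself is a base change of $Y_1\to Y$. Hence
$Z\to X$ is connected, and $Z=\B E$ for a group stack $E$.

A morphism $\grh\to\grg$, that is, a pointed map $f\colon A\to B$,
determines the butterfly
\begin{equation*}
  \beta(f)_{ij}=X_i\times_BY_j .
\end{equation*}

\begin{remark}
  \label{rem:classical}
  Let us spell out the case $r=1$. The map $Z\to X\times Y$ is a pair
  of homomorphisms $\pi\colon E\to H_0$ and $\jmath\colon E\to G_0$. By
  the inductive description of Reedy diagrams \cite[\S A.2.9]{HTT}, a
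  diagram on $D_1^{\op}$ consists of $Z$ and two factorizations
  $Z\to Z_{10}\to Z\times Z$ and $Z\to Z_{01}\to Z\times Z$ of its
  diagonal. By Lemma~\ref{lem:units}, being Cartesian means that
  $Z_{10}$ and $Z_{01}$, regarded over $Z$ through $d_1$, are the
  classifying stacks of $H_1$ and $G_1$, with $E$ acting through $\pi$
  and $\jmath$. Their maps to $Z\times Z$ are then $E$-equivariant
  homomorphisms $\kappa$ and $\imath$:
  \begin{equation*}
    \xymatrix@R-1em{
      H_1\ar[dd]_\partial \ar[dr]^\kappa & &
      G_1 \ar[dl]_\imath \ar[dd]^\partial\\
      & E\ar[dl]_\pi \ar[dr]^\jmath & \\
      H_0 & & G_0 .}
  \end{equation*}
  The remaining data of the morphism to $X_i\times Y_j$ are equivariant
  identifications $\pi\kappa\simeq\partial$, $\jmath\kappa\simeq1$,
  $\jmath\imath\simeq\partial$ and $\pi\imath\simeq1$. Condition (E)
  says that $G_1\to E\to H_0$ is an extension. For sheaves of groups
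  this is the definition in \cite{Noohi,AN1}.
\end{remark}

\subsection{The forms attached to a butterfly}
\label{sec:forms}

Put $J_{X,Y}=\colim_{D_r^{\op}}X_i\times Y_j$. By
Proposition~\ref{prop:conn}, applied over $A\times B$, the map
\begin{equation}
  \label{eq:u}
  u\colon J_{X,Y}\lto A\times B
\end{equation}
is $2r$-connected. Its fiber is $J_r(\B H_1,\B G_1)$. By (T2), a
butterfly is the same thing as a pointed stack
$\overline Z=\colim Z_{ij}$ over $J_{X,Y}$ whose associated diagram
satisfies (E).

The fiber of $\overline Z\to J_{X,Y}$ over the base point is that of
$Z\to X\times Y$, hence that of $Z\times_XZ\to Z\times Y$. We have
equivalences over $Z\times Y$
\begin{equation}
  \label{eq:fiber}
  Z\times_XZ\simeq Z_{01}\simeq Z\times_BY ,
\end{equation}
which identify this fiber with $\Omega B=\grg$. Restrict $\overline Z$
to the fiber of $u$ and take the connecting homomorphism. In view of
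Proposition~\ref{prop:pi}, we get a homomorphism of sheaves
\begin{equation}
  \label{eq:omega}
  \omega(Z)\colon\bigoplus_{a+b=r+1}M_H^{\otimes a}\otimes M_G^{\otimes b}
  \lto\pi_{2r}\grg ,
\end{equation}
that is, a collection of $r+2$ multilinear forms.

\subsection{Butterflies vs.\ morphisms}

\begin{theorem}
  \label{thm:butt}
  Consider $\beta\colon\shHom(\grh,\grg)\to\stB_r(H_\bullet,G_\bullet)$.
  \begin{enumerate}
  \item If $\grg$ is a $2r$-group stack, $\beta$ is an equivalence.
  \item If $\grg$ is a $(2r+1)$-group stack, $\beta$ is fully faithful,
    and a butterfly $Z$ lies in its essential image if and only if
    $\omega(Z)=0$.
  \item If $\beta$ is an equivalence for $H_\bullet=[\ZZ=\ZZ]$, then
    $\grg$ is a $2r$-group stack.
  \end{enumerate}
\end{theorem}

No truncation hypothesis is made on $H_\bullet$ or on $G_0$. The proof
uses the following lemma.

\begin{lemma}
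  \label{lem:graph}
  Let $W$ be a stack over $A\times B$. The diagram associated with
  $u^*W$ satisfies \textup{(E)} if and only if $W\to A$ is an
  equivalence.
\end{lemma}
\begin{proof}
  Put $W_X=W\times_AX$. Then $Z=W_X\times_BY$ covers $W_X$, and
  $Z_{01}=Z\times_{W_X}Z$. So $Z\to X$ is a cover exactly when
  $W_X\to X$ is. Moreover $Z_{01}\to Z\times_XZ$ is the base change,
  along a cover, of the diagonal of $W_X\to X$. Thus (E) says that
  $W_X\to X$ is a cover and a monomorphism, that is, an equivalence.
  Since $X\to A$ is a cover, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:butt}]
  Sending $f\colon A\to B$ to its graph $W_f$ identifies the space of
  maps $A\to B$ with the space of stacks $W$ over $A\times B$ for which
  $W\to A$ is an equivalence. A pointing of $f$ is a point of $W_f$
  above the base point, or equivalently such a point of $u^*W_f$. The
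  butterfly $\beta(f)$ corresponds to $u^*W_f$.

  If $\grg$ is a $(2r+1)$-group stack, then $W_f\to A\times B$ is
  $2r$-truncated, as a base change of the diagonal of $B$. By
  Lemma~\ref{lem:descent}, $\beta$ is fully faithful in cases 1 and 2.
  By Lemma~\ref{lem:graph}, its essential image consists of the
  butterflies for which $\overline Z$ descends along $u$.

  1. The base point of $J_{X,Y}$ is a cover, and the fiber of
  $\overline Z$ over it is $\grg$. So $\overline Z\to J_{X,Y}$ is
  $(2r-1)$-truncated, and it descends by Lemma~\ref{lem:descent}.

  2. Let $\overline Z_*$ be the restriction of $\overline Z$ to the
  fiber $J_r(\B H_1,\B G_1)$ of $u$. If $\overline Z$ descends, then
  $\overline Z_*$ is a product and $\omega(Z)=0$.

  Conversely, let $\overline Z\to W\to A\times B$ be the
  $2r$-factorization, and let $\eta\colon\overline Z\to u^*W$ be the
  induced map over $J_{X,Y}$. On the fibers over the base point, $\eta$
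  is the composite
  \begin{equation*}
    \grg\lto\overline Z_*\lto\tau_{\le2r}\overline Z_* .
  \end{equation*}
  Since $J_r(\B H_1,\B G_1)$ is $2r$-connected, this is a
  $(2r-1)$-connected map of $2r$-truncated stacks. Its fiber over the
  base point is the Eilenberg--Mac\,Lane stack $K(L,2r)$, where
  \begin{equation*}
    L=\ker\bigl(\pi_{2r}\grg\to\pi_{2r}\overline Z_*\bigr)
    =\operatorname{im}\omega(Z).
  \end{equation*}
  In particular $\eta$ is a cover. So are $*\to Z\to\overline Z$, and
  therefore the base point of $u^*W$ is a cover. If $\omega(Z)=0$, the
  fiber of $\eta$ over that point is contractible, and $\eta$ is an
  equivalence.

  3. Here $X=S^1$, $A=*$ and $\colim_{i\le r}X_i=S^{2r+1}$. A pointed
  map $g\colon S^{2r+1}\to B$ makes the truncated diagram $X_\bullet$ a
  diagram over $B$, and $Z(g)_{ij}=X_i\times_BY_j$ is a butterfly. In
  the other direction, given a butterfly, restrict the $Z_{i0}$ to the
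  base point of $Y$. By (T2) and~\eqref{eq:fiber} we obtain a pointed
  fibration over $S^{2r+1}$ with fiber $\grg$. Its connecting map gives
  $S^{2r}\to\Omega S^{2r+1}\to\grg$. We have thus defined morphisms
  \begin{equation*}
    \Omega^{2r+1}B\lto\stB_r([\ZZ=\ZZ],G_\bullet)\lto\Omega^{2r}\grg .
  \end{equation*}
  For $Z(g)$ the fibration is the pull-back of $*\to B$ along $g$, so
  its connecting map is $\Omega g$. The identification of its fiber
  provided by~\eqref{eq:fiber} does not depend on $g$, because it
  involves only the part of the $Z(g)_{0j}$ lying over the base point
  of $X$. Hence the composite is an equivalence. If $\beta$ is an
  equivalence, the middle term is contractible, since $\grh$ is trivial.
  Its retract $\Omega^{2r+1}B$ is then contractible. As $B$ is
  connected, it is $2r$-truncated.
\end{proof}

\begin{example}
  The $r+2$ forms are independent. Work over a point, with
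  $H_\bullet=[\ZZ=\ZZ]$ and $p$ the constant map
  $S^1\to B=K(\ZZ,2r+1)$. Then $\B G_1=S^1\times K(\ZZ,2r)$ and
  $M_H=M_G=\ZZ$. The vertex maps $Y_j\to Y^{j+1}$ induce
  $J_{X,Y}\to J_r(S^1,S^1)$. Given a pointed map
  $\varphi\colon J_r(S^1,S^1)\to B$, let $\overline Z$ be the pull-back
  of its graph along $J_{X,Y}\to J_r(S^1,S^1)\times B$. Condition (E)
  can be tested over the base points of the $X\times Y^{j+1}$. There
  $Z_{0j}$ becomes the \v{C}ech nerve of $\Omega B\to *$, so (E) holds.

  By Proposition~\ref{prop:pi}, the map
  $J_r(\B H_1,\B G_1)\to J_r(S^1,S^1)$ is an isomorphism on
  $\pi_{2r+1}=\ZZ^{r+2}$, and $\omega(Z)=\pm\pi_{2r+1}(\varphi)$. Since
  $J_r(S^1,S^1)$ is $2r$-connected, every homomorphism
  $\ZZ^{r+2}\to\ZZ$ arises in this way.
\end{example}

\section{Gerbes bound by a higher crossed module}
\label{sec:gerbes}

\subsection{Bindings of order $r$}

By a \emph{gerbe} we mean a connected stack, with no condition on its
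truncation level.

\begin{definition}
  \label{def:gerbe}
  A gerbe \emph{bound by $G_\bullet$ to order $r$} is a gerbe $\gP$ with
  a Cartesian morphism
  \begin{equation*}
    \mu_j\colon\gP^{j+1}\lto Y_j,\qquad j\le r,
  \end{equation*}
  of diagrams on $\Delta_{\le r}^{\op}$. These objects and their
  equivalences form the stack $\gerbes_r(G_\bullet)$.
\end{definition}

For $r=1$ we argue as in Remark~\ref{rem:classical}. The map $\mu=\mu_0$
is a functor $\gP\to\tors(G_0)$, and $\gP\times\gP\to\gP$ is the
classifying stack of the inertia group of $\gP$. By
Lemma~\ref{lem:units}, $\mu_1$ is an equivalence of groups
\begin{equation*}
  \underline{\mathrm{Aut}}(x)\simeq\mu(x)\wedge^{G_0}G_1,
\end{equation*}
functorial in $x$, together with an identification of its composite
with $\partial$ and the map induced by $\mu$. For sheaves of groups this
is Debremaeker's definition, as given in \cite[\S 5.2]{AN2}.

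For a $\grg$-torsor, that is, a point $b$ of $B$, let $\gL_b$ be the
fiber of $p$ over $b$. It is the gerbe of lifts of $b$ to a
$G_0$-torsor. The maps $\gL_b^{j+1}=\{b\}\times_BY_j\to Y_j$ bind it,
and this defines
\begin{equation*}
  \Phi\colon\tors(\grg)\lto\gerbes_r(G_\bullet).
\end{equation*}
Since $\gL_b$ is the twist of $\tors(G_1)$ by $b$, this extends the
functor $\Phi$ of \cite[\S 5.6]{AN2}.

\subsection{Gerbes vs.\ torsors}

Consider the stack of pointed maps
\begin{equation*}
  \stD_r=\shMap_*\bigl(J_r(\B G_1),B\bigr)
  \simeq\shMap_*\bigl(\Sigma^r(\B G_1)^{\wedge(r+1)},\B\grg\bigr),
\end{equation*}
pointed by the constant map.

\begin{theorem}
  \label{thm:gerbes}
  For every crossed module $G_\bullet$ there is a pull-back square
  \begin{equation*}
    \xymatrix{
      {*} \ar[r] \ar[d] & \stD_r \ar[d] \\
      \tors(\grg) \ar[r]^-{\Phi} & \gerbes_r(G_\bullet)}
  \end{equation*}
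  whose vertical maps are covers. In particular, $\Phi$ is an
  equivalence if and only if $\stD_r$ is contractible. Moreover $G_0$
  acts on $\stD_r$, and
  $\pi_0\gerbes_r(G_\bullet)\cong\pi_0\stD_r/\pi_0G_0$.
\end{theorem}
\begin{proof}
  Let $\stU$ be the stack of bound gerbes $\gP$ equipped with a point
  $x$. The fiber of $\stU\to\gerbes_r(G_\bullet)$ over $\gP$ is $\gP$
  itself, so this map is connected. We compute $\stU$.

  As a diagram over $B$, the nerve $Y_\bullet$ is the right Kan
  extension of its degree zero term. So a morphism
  $\mu_\bullet\colon\gP^{\bullet+1}\to Y_\bullet$, Cartesian or not, is
  the same as a map $g\colon J_r(\gP)\to B$ together with a lift
  $\mu\colon\gP\to Y$ of $g|_\gP$. Put $b=g(x)$. Since $r\ge1$, the
  edges $\{x\}\times\gP\to\gP^2$ give a homotopy between $g|_\gP$ and
  the constant map $b$. The lift $\mu$ thereby becomes a map
  \begin{equation*}
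    \theta\colon\gP\lto\gL_b .
  \end{equation*}
  On the fibers of the first vertex maps over $x$ and $\mu(x)$, the map
  $\mu_j$ induces $\theta^j\colon\gP^j\to\gL_b^j$. Now $x$ is a cover of
  $\gP$. By Lemma~\ref{lem:units}, $\mu_\bullet$ is therefore Cartesian
  if and only if $\theta$ is an equivalence.

  Thus $\stU$ classifies a point $b$, a pointed gerbe $(\gP,x)$, a
  pointed map $g\colon(J_r(\gP),x)\to(B,b)$, and an equivalence
  $\theta\colon\gP\simeq\gL_b$. The pair $(\gP,\theta)$ is a
  contractible choice. Once it is eliminated, $(b,x)$ is just a point
  $y$ of $Y$. We obtain a map $\stU\to Y$ whose fiber over $y$ is
  \begin{equation*}
    \shMap_*\bigl((J_r(\gL_{p(y)}),y),(B,p(y))\bigr).
  \end{equation*}
  Over the base point this is $\stD_r$. Since $Y=\B G_0$, the stack
  $\stU$ is the quotient of $\stD_r$ by an action of $G_0$, and the
  formula for $\pi_0$ follows. (This also shows that $\stU$, and hence
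  its quotient $\gerbes_r(G_\bullet)$, is small.)

  The base change of $\Phi$ to $\stU$ has as its source the stack of
  pairs $(b,y)$ with $y$ in $\gL_b$, which is $Y$. For $\Phi(b)$ the map
  $g$ is constant and $\theta$ is the identity. So this base change is
  the section of $\stU\to Y$ given by the constant maps. A further base
  change along the cover $\stD_r\to\stU$ turns it into $*\to\stD_r$.
\end{proof}

\begin{corollary}
  \label{cor:gerbes}
  \leavevmode
  \begin{enumerate}
  \item If $\grg$ is a $2r$-group stack, $\Phi$ is an equivalence.
  \item If $\grg$ is a $(2r+1)$-group stack, then
    \begin{equation*}
      \stD_r\simeq\shHom\bigl(M_G^{\otimes(r+1)},\pi_{2r}\grg\bigr)
    \end{equation*}
    and $\Phi$ is fully faithful. A local object $x$ of a bound gerbe,
    with a trivialization of $\mu(x)$, determines a local section of
    this sheaf. The gerbe comes from a $\grg$-torsor if and only if
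    these sections vanish.
  \item If $\Phi$ is an equivalence for $G_\bullet\times[\ZZ=\ZZ]$, then
    $\grg$ is a $2r$-group stack.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The stack $J_r(\B G_1)$ is $2r$-connected, so $\stD_r$ is contractible
  in case 1. In case 2 we may replace $J_r(\B G_1)$ by its
  $(2r+1)$-truncation and $B$ by its $2r$-connected cover. These are
  Eilenberg--Mac\,Lane stacks of degree $2r+1$, with homotopy sheaves
  $M_G^{\otimes(r+1)}$ (Proposition~\ref{prop:pi}) and $\pi_{2r}\grg$.
  Pointed maps between them are homomorphisms of these sheaves
  \cite[\S 7.2.2]{HTT}. So $*\to\stD_r$ is the inclusion of the zero
  section of a sheaf, and the theorem gives the rest.

  In case 3 the quotient is still $\grg$, while $\B G_1$ is replaced by
  $\B G_1\times S^1$. The sphere $J_r(S^1)=S^{2r+1}$ is a pointed
  retract of $J_r(\B G_1\times S^1)$. Hence $\Omega^{2r+1}B$ is a
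  retract of the contractible stack $\stD_r$.
\end{proof}

\begin{example}
  Over a point take $G_0=1$ and $B=K(\ZZ,2)\times K(\ZZ,2r+1)$. Then
  $M_G=\ZZ$ and $\stD_r=\ZZ$. There are infinitely many inequivalent
  gerbes bound to order $r$, although every $\grg$-torsor is trivial.
  For $r=1$ we see that both the local triviality and the cohomological
  classification of bound gerbes \cite[\S\S 5.3, 5.4]{AN2} fail for
  3-groups, unless the vanishing of the form is added as an axiom.
\end{example}

\section{Extension of gerbes along a higher butterfly}
\label{sec:ext}

In this section $\grg$ is an $n$-group stack with $n\le2r$, and all
butterflies and bindings have order $r$.

\subsection{Extension along a butterfly}

Let $Z$ be a butterfly from $H_\bullet$ to $G_\bullet$ and $\gQ$ a gerbe
bound by $H_\bullet$. The construction has two steps. First form the
diagram
\begin{equation*}
  \gQ'_{ij}=\gQ^{i+1}\times_{X_i}Z_{ij},\qquad i+j\le r,
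\end{equation*}
whose initial term is
\begin{equation*}
  \gQ'=\gQ\times_{\tors(H_0)}\tors(E).
\end{equation*}
Second, put $J_Y=\colim_{j\le r}Y_j$. The maps $\gQ'_{ij}\to Y_j$ induce
a map of colimits, and we take its $(n-1)$-factorization
\begin{equation}
  \label{eq:quot}
  \colim_{D_r^{\op}}\gQ'_{ij}\lto\overline{\gP}\lto J_Y .
\end{equation}
Set $\gP_j=\overline{\gP}\times_{J_Y}Y_j$ and $\gP=\gP_0$. Only the
butterfly, the binding of $\gQ$ and the truncated nerves enter into this
construction.

\begin{theorem}
  \label{thm:ext}
  Let $H_\bullet$ be any crossed module.
  \begin{enumerate}
  \item The stack $\gP$ is a gerbe, and the vertex maps
    $\gP_j\to\gP^{j+1}$ are equivalences. Thus $\gP$ is bound by
    $G_\bullet$; we denote it by $Z_+(\gQ)$.
  \item The natural map $\gQ'\to\gQ\times\gP$ is an equivalence.
  \item The morphisms
    \begin{equation*}
      (f,a)\longmapsto\beta(f)_+(\Phi(a)),\qquad
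      (f,a)\longmapsto\Phi(f(a))
    \end{equation*}
    from $\shHom(\grh,\grg)\times\tors(\grh)$ to $\gerbes_r(G_\bullet)$
    are equivalent.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:butt} we may write $Z=\beta(f)$. The binding of
  $\gQ$ gives a map $g\colon J_r(\gQ)\to A$. As $J_r(\gQ)$ is
  $2r$-connected and $B$ is $2r$-truncated, $fg$ factors uniquely
  through a point $b$ of $B$. Hence, as diagrams over $Y_\bullet$,
  \begin{equation}
    \label{eq:split}
    \gQ'_{ij}\simeq\gQ^{i+1}\times_BY_j\simeq\gQ^{i+1}\times\gL_b^{j+1}.
  \end{equation}
  The composite in~\eqref{eq:quot} is therefore
  \begin{equation*}
    J_r(\gQ,\gL_b)\lto J_r(\gL_b)=\{b\}\times_BJ_Y\lto J_Y .
  \end{equation*}
  By Proposition~\ref{prop:conn} the first arrow is a map between
  $2r$-connected stacks. It is thus $(2r-1)$-connected, and a fortiori
  $(n-1)$-connected. The second arrow is a base change of
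  $b\colon *\to B$, so it is $(n-1)$-truncated. By uniqueness of the
  factorization, $\overline{\gP}\simeq\{b\}\times_BJ_Y$ over $J_Y$. Hence
  $\gP_\bullet\simeq\gL_b^{\bullet+1}$ over $Y_\bullet$, that is,
  $Z_+(\gQ)\simeq\Phi(b)$. This proves 1, and~\eqref{eq:split} gives 2.

  If $\gQ=\Phi(a)$, then $g$ is constant with value $a$, and so
  $b=f(a)$. Apply this in the $\infty$-topos of stacks over
  $\shHom(\grh,\grg)\times\tors(\grh)$, to the universal pair $(f,a)$.
  The resulting equivalence of bound gerbes is the equivalence of
  morphisms asserted in 3.
\end{proof}

In particular, if $\grh$ is an $n$-group stack as well, then $Z_+$
induces on equivalence classes the change of coefficients
$\mathrm H^1(*,\grh)\to\mathrm H^1(*,\grg)$.

\begin{remark}
  For $n=2$, $r=1$ and sheaves of groups, $\gQ'$ is the intermediate
  gerbe of \cite[\S 6.3]{AN2}. The diagram $\gQ'_{10}\rightrightarrows
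  \gQ'$ describes the twisted form of $H_1$ inside its inertia.
  By~\eqref{eq:split}, the map $\gQ'\to\gP$ kills exactly this subgroup,
  as does the second step of the construction given there.
\end{remark}

\subsection{Composition of butterflies}

Suppose now that $\grh$ is also an $n$-group stack. Let $K_\bullet$ be a
third crossed module, given by $V\to C$, and let $Z'$ be a butterfly
from $K_\bullet$ to $H_\bullet$. We juxtapose $Z'$ and $Z$ and take the
$(n-1)$-factorization
\begin{equation}
  \label{eq:comp}
  \colim_{h+i+j\le r}Z'_{hi}\times_{X_i}Z_{ij}
  \lto\overline{Z\circ Z'}\lto J_{V,Y}.
\end{equation}

\begin{proposition}
  \label{prop:comp}
  The middle term of~\eqref{eq:comp} defines a butterfly $Z\circ Z'$
  from $K_\bullet$ to $G_\bullet$, and
  $\beta(f)\circ\beta(f')\simeq\beta(ff')$, naturally in $f$ and $f'$.
\end{proposition}
\begin{proof}
  Write $Z=\beta(f)$ and $Z'=\beta(f')$. The diagram
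  in~\eqref{eq:comp} is $V_h\times_AX_i\times_BY_j$. In $\T_{/C}$ this
  is the product of the \v{C}ech nerves of the three connected objects
  $V$, $C\times_AX$ and $C\times_BY$. With $J_r$ formed in $\T_{/C}$,
  the map to be factored is
  \begin{equation*}
    J_r(V,\,C\times_AX,\,C\times_BY)\lto J_r(V,\,C\times_BY)
    =\overline{\beta(ff')}\lto J_{V,Y}.
  \end{equation*}
  The first arrow is $(2r-1)$-connected by
  Proposition~\ref{prop:conn}. The second is a base change of the graph
  of $ff'$, so it is $(n-1)$-truncated. Both preserve base points, and
  we conclude by uniqueness of the factorization. Naturality follows by
  taking the universal pair $(f,f')$.
\end{proof}

\section{Commutativity conditions and higher degrees}
\label{sec:comm}

\subsection{Highly connected kernels}

In Theorem~\ref{thm:butt}(1), Corollary~\ref{cor:gerbes}(1),
Theorem~\ref{thm:ext} and Proposition~\ref{prop:comp}, the number $2r$
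enters only as the connectivity supplied by
Proposition~\ref{prop:conn}. Suppose the maps $p$ and $q$, and $V\to C$
where it occurs, are $k$-connected. Bound gerbes are then $k$-connected
too, being locally equivalent to a fiber $\gL_b$ by the proof of
Theorem~\ref{thm:gerbes}. So these four statements hold, with the same
proofs, when $2r$ is replaced by
\begin{equation}
  \label{eq:range}
  (r+1)(k+2)-2=r(k+2)+k .
\end{equation}
They also hold for $r=\infty$ and arbitrary group stacks. In that case
the colimits $J_\infty$ of connected stacks are contractible, $u$ is an
equivalence, and the factorizations in section~\ref{sec:ext} are to be
omitted.

\subsection{Cohomology in higher degrees}

Suppose that $G_0\to\grg$ is a morphism of group-like $E_d$-monoids,
$d\ge1$. The case $d=2$ is that of braided group stacks, and symmetric
ones allow every $d$. Then $\B^dG_0\to\B^d\grg$ is a crossed module,
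which we denote by $G_\bullet[d-1]$. The cohomology
$\mathrm H^d(*,\grg)$ is the set of components of the global sections of
$\B^d\grg$.

\begin{corollary}
  Let $\grg$ be an $n$-group stack with $n\le r(d+1)$. Then
  $\mathrm H^d(*,\grg)$ classifies the gerbes bound by $G_\bullet[d-1]$
  to order $r$. If $H_0\to\grh$ is also a morphism of group-like
  $E_d$-monoids, then $E_d$-morphisms $\grh\to\grg$ are equivalent to
  butterflies of order $r$ from $H_\bullet[d-1]$ to $G_\bullet[d-1]$.
  The map they induce on $\mathrm H^d$ is given by extension along the
  butterfly.
\end{corollary}
\begin{proof}
  An $E_d$-morphism is a pointed map $\B^d\grh\to\B^d\grg$. The fibers
  $\B^dH_1$ and $\B^dG_1$ are $k$-connected with $k=d-1$, and $\B^d\grg$
  is $(n+k)$-truncated. The hypothesis says that $n+k$ does not
  exceed~\eqref{eq:range}.
\end{proof}

For $n=2$, order one suffices in every degree. Aldrovandi and Noohi
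expected lifting along butterflies to apply to classes of higher degree
with symmetric or Picard coefficients \cite[\S 1.1]{AN2}. The corollary
is a geometric form of that statement, for butterflies between the
delooped crossed modules.

\end{document}
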